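\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\L}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Growth rate for beta-expansions: a short proof]
{Growth rate for beta-expansions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $\be>1$ and the digits $0,1,\dots,m-1$, where $m>\be$. Feng and Sidorov proved that when $\be$ is a Pisot number, the number of prefixes of length $n$ of the $\be$-expansions of $x$ has the same positive exponential growth rate for almost all $x$. We deduce this from Birkhoff's theorem for the map $x\mapsto\be x \bmod 1$, without a symbolic coding, matrix products or the subadditive ergodic theorem.

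A variant of the argument shows that the theorem holds for every real $\be>1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\be>1$ and an integer $m>\be$, and write
\[
\A=\{0,1,\dots,m-1\},\qquad a=\frac{m-1}{\be-1}>1,\qquad I=[0,a].
\]
A {\em $\be$-expansion} of $x$ is a sequence $(\e_k)$ in $\A$ with $x=\sum_{k\ge1}\e_k\be^{-k}$. The numbers which have such an expansion are exactly the points of $I$, and a typical point has a continuum of them \cite{S,DdV}. To measure the size of this continuum, let $\E_n(x)\subset\A^n$ consist of the words with which some $\be$-expansion of $x$ begins, and put
\[
\N_n(x)=\#\E_n(x).
\]
Throughout, ``a.e.'' refers to the Lebesgue measure $\L$.

Our aim is a short proof of the central result of Feng and Sidorov \cite[Theorem~1.1]{FS}. Recall that $\be$ is a {\em Pisot number} if it is an algebraic integer and all its other conjugates lie in the open unit disc.

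\begin{thm}[Feng and Sidorov]\label{thm:main}
If $\be$ is a Pisot number, then there is $\ga=\ga(\be,m)>0$ with
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{\log\N_n(x)}{n}=\ga\quad\text{for a.e. }x\in I.
\end{equation}
\end{thm}

The proof in \cite{FS} takes from \cite{F05} a coding of $I$ by a subshift of finite type and a formula for $\N_n$ as the norm of a matrix product, and from \cite{F09} the existence of an essential irreducible component. It then builds a Markov measure on this component and applies Kingman's theorem. The positivity of $\ga$ comes from the ergodic theory of the random $\be$-transformation \cite{DdV}, with a separate argument for integer $\be$.

We use none of this. The only results we quote in proving Theorem~\ref{thm:main} are the Lebesgue density theorem, Birkhoff's ergodic theorem and the following theorem of R\'enyi \cite{R}: {\em the map $\tau x=\be x\bmod1$ of $[0,1)$ has an ergodic invariant probability measure $\nu$ equivalent to the Lebesgue measure.}

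The Pisot property enters through a single inequality. With some more work it can be removed.

\begin{thm}\label{thm:all}
The conclusion of Theorem~\ref{thm:main} holds for every real $\be>1$ and every integer $m>\be$.
\end{thm}

Let $\mu$ be the law of $\sum_{k\ge1}\e_k\be^{-k}$ when the digits are independent and uniform on $\A$; for $m=2$ this is the Bernoulli convolution. The next statement extends \cite[Corollary~1.2]{FS} from Pisot numbers to all bases.

\begin{cor}\label{cor:dim}
For every $\be>1$, every integer $m>\be$ and a.e. $x\in I$,
\[
\lim_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}=\frac{\log m-\ga}{\log\be}.
\]
\end{cor}

The closest published results on general bases that we know are those of Kempton \cite{K}, for $m=2$. Using the random $\be$-transformation, he showed that the lower limit in (\ref{eq:main}) is a.e.\ bounded away from zero for each $\be\in(1,2)$. He also showed that the limit exists a.e.\ and equals $\log(2/\be)$ for almost every $\be\in(1,\sqrt2)$. An average growth exponent was considered in Sidorov's preprint \cite{S08}, and lower bounds valid at all interior points, for small $\be$, are given in \cite{FS,B}. We know of no earlier proof of Theorem~\ref{thm:all}.

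Section~\ref{sec:pisot} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:all}, which is not needed for it, treats Theorem~\ref{thm:all} and Corollary~\ref{cor:dim}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pisot}

Here is the plan. We let $\ga$ be the essential supremum of the upper growth rate. If $z>e^{-\ga}$, then the series $\sum_k\N_k(x)z^k$ diverges a.e. By self-similarity, most of its terms are then small compared with the sum of the next $K$ terms, provided $K$ is large. This prevents the terms from being exponentially small, even along a subsequence, and so the lower growth rate is at least $\ga$.

\subsection{Remainders}
For $w=\e_1\dots\e_n\in\A^n$ define the remainder
\[
T_wx=\be^nx-\sum_{k=1}^n\e_k\be^{n-k}.
\]
Then $T_{wv}=T_v\circ T_w$, and $w\in\E_n(x)$ if and only if $T_wx\in I$. This gives the familiar recursion (cf.\ \cite{K,B})
\begin{equation}\label{eq:rec}
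\N_{n+k}(x)=\sum_{w\in\E_n(x)}\N_k(T_wx),\qquad x\in I.
\end{equation}
Here $\N_0=1$. Since $1\le\N_k\le m^k$ on $I$, we have $\N_n\le\N_{n+k}\le m^k\N_n$.

Our first lemma is a standard zero-one law, valid for any $\be>1$.

\begin{lem}\label{lem:01}
Let $z>0$ and $t\in\mathbb R$. If one of the following properties of $x\in I$ holds on a set of positive measure, then it holds a.e.:
\begin{itemize}
\item[(a)] $\sum_k\N_k(x)z^k=\infty$;
\item[(b)] $\liminf_k\frac1k\log\N_k(x)\ge t$;
\item[(c)] $\N_k(x)\ge2$ for all large $k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D\subset I$ be the set where the property holds. By (\ref{eq:rec}), $T_w^{-1}D\subset D$ for every word $w$. Given $x\in I$ and $n$, take $w\in\E_n(x)$. The interval $T_w^{-1}I$ contains $x$ and has length $a\be^{-n}$, and $D$ occupies at least the proportion $\L(D)/a$ of it. Hence $I\setminus D$ has no density points, and so it is null.
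\end{proof}

For the rest of this section $\be$ is a Pisot number. We compare all remainders with the greedy one. The finiteness below goes back to Garsia \cite{G62}; for its use in comparing digit strings see also Lalley \cite{L}.

\begin{lem}\label{lem:F}
There is a finite set $F\ni0$ such that $T_wx-\tau^nx\in F$ for all $x\in[0,1)$, $n\ge0$ and $w\in\E_n(x)$.
\end{lem}

\begin{proof}
As $m>\be$, we have $\tau^nx=T_ux$ for some $u\in\A^n$. So the difference is a polynomial in $\be$ with integer coefficients of modulus less than $m$. It is an algebraic integer of degree at most $\deg\be$, and it lies in $[-a,a]$. Replacing $\be$ by another conjugate $\be'$ turns it into a number of modulus at most $m/(1-|\be'|)$. Thus its minimal polynomial has bounded degree and bounded integer coefficients, which leaves finitely many possibilities.
\end{proof}

For a function $\varphi$ on $I$ and $y\in[0,1)$, put
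\[
\varphi_*(y)=\min\{\varphi(y+f): f\in F,\ y+f\in I\}.
\]
Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:key}
\sum_{w\in\E_n(x)}\varphi(T_wx)\ge\N_n(x)\,\varphi_*(\tau^nx),\qquad x\in[0,1).
\end{equation}
This is all we need from the Pisot property.

\subsection{Existence of the limit}\label{sub:exist}
We pass from the upper limit to the lower limit by means of a sliding sum. The step is in the spirit of the short proofs of the ergodic theorems in \cite{G65,KW}.

\begin{lem}\label{lem:slide}
Let $b_1,b_2,\dots$ be positive numbers, let $K\ge1$, and put $V_n=b_{n+1}+\dots+b_{n+K}$. Then
\[
\log V_n\ge\log V_0-\sum_{j=1}^n\frac{b_j}{V_j}.
\]
\end{lem}

\begin{proof}
Multiply the inequalities $V_{j-1}\le V_j+b_j\le V_j\exp(b_j/V_j)$.
\end{proof}

Define
\begin{equation}\label{eq:gamma}
\ga=\operatorname*{ess\,sup}_{x\in I}\ \limsup_{n\to\infty}\frac{\log\N_n(x)}n\in[0,\log m].
\end{equation}
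We must show that the lower limit is at least $\ga$ a.e. Fix $z>e^{-\ga}$. On a set of positive measure $\N_kz^k\ge1$ for infinitely many $k$. By Lemma~\ref{lem:01}(a), the functions
\[
G_K=\sum_{k=1}^K\N_kz^k
\]
therefore tend to infinity a.e.\ on $I$. Since $F$ is finite, the functions $g_K=(G_K)_*$ tend to infinity a.e.\ on $[0,1)$. As $g_K\ge z$, dominated convergence yields
\begin{equation}\label{eq:small}
\int\frac{d\nu}{g_K}\longrightarrow0\qquad(K\to\infty).
\end{equation}

Fix $K$ and $x\in[0,1)$, and apply Lemma~\ref{lem:slide} to $b_n=\N_n(x)z^n$. By (\ref{eq:rec}) and (\ref{eq:key}),
\[
V_n=z^n\sum_{w\in\E_n(x)}G_K(T_wx)\ge b_n\,g_K(\tau^nx).
\]
Also $V_n\le Cb_n$, where $C=\sum_{k=1}^K(mz)^k$. Hence
\[
\log\N_n(x)+n\log z\ge\log\frac{V_0}C-\sum_{j=1}^n\frac1{g_K(\tau^jx)}.
\]
Dividing by $n$ and using Birkhoff's theorem, we get
\[
\liminf_{n\to\infty}\frac{\log\N_n(x)}n\ge-\log z-\int\frac{d\nu}{g_K}
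\quad\text{for a.e. }x\in[0,1).
\]
Let $K\to\infty$, using (\ref{eq:small}), and then let $z$ decrease to $e^{-\ga}$ along a sequence. The lower limit is thus at least $\ga$ a.e.\ on $[0,1)$, and by Lemma~\ref{lem:01}(b) a.e.\ on $I$. This proves (\ref{eq:main}).

\subsection{Positivity of $\ga$}\label{sub:pos}
On the interval $[1/\be,a/\be]$, which has positive length, both $0$ and $1$ are possible first digits. By Lemma~\ref{lem:01}(c), a.e.\ $y\in I$ has $\N_k(y)\ge2$ for all large $k$. Since $F$ is finite, there is $K$ for which the bounded non-negative function $h=\log(\N_K)_*$ is at least $\log 2$ on a set of positive measure. For $x\in[0,1)$, (\ref{eq:rec}) and (\ref{eq:key}) give
\[
\sum_{j=0}^{n-1}h(\tau^jx)\le\sum_{j=0}^{n-1}\log\frac{\N_{j+K}(x)}{\N_j(x)}\le K\log\N_{n+K}(x).
\]
By Birkhoff's theorem, $K\ga\ge\int h\,d\nu>0$. Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:dim}}\label{sec:all}

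Now let $\be>1$ be arbitrary, and define $\ga$ by (\ref{eq:gamma}). Lemmas~\ref{lem:01} and~\ref{lem:slide} still apply. We replace the minimum over $F$ by an average over the remainders, and Birkhoff's theorem by the law of large numbers.

\subsection{Changing the target interval}
For an interval $W$ put
\[
\N_k^W(y)=\#\{v\in\A^k:T_vy\in W\},
\]
so that $\N_k=\N_k^I$. The next lemma is a weighted form of a density argument of Cassels \cite{C}.

\begin{lem}\label{lem:window}
Let $z>0$, and let $U\subset W$ be compact intervals of positive length. For a.e.\ $y\in I$, if $\sum_k\N_k^U(y)z^k$ converges, then so does $\sum_k\N_k^W(y)z^k$.
\end{lem}

\begin{proof}
It suffices to consider $y$ in the set $E=\{y\in I:\sum_k\N_k^U(y)z^k\le C\}$, for a fixed $C$. Call a word $v$ {\em heavy} if $E$ occupies at least half of $T_v^{-1}U$. Writing $|v|$ for the length of $v$, we have
\[
\sum_{v\text{ heavy}}z^{|v|}\L(T_v^{-1}W)
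\le\frac{2\L(W)}{\L(U)}\int_E\sum_k\N_k^U(y)z^k\,dy<\infty.
\]
So for a.e.\ $y$ the sum of $z^{|v|}$ over the heavy words with $T_vy\in W$ is finite. If $y$ is a density point of $E$, then every sufficiently long word with $T_vy\in W$ is heavy.
\end{proof}

\subsection{Averaging over the remainders}
Put $\delta=(a-1)/(2\be)$ and $J=[\delta,a-\delta]$. For $n\ge0$, bisect $I$ repeatedly until the pieces have length in $(\delta\be^{-n}/2,\delta\be^{-n}]$, and call the resulting partition $\Q_n$. Then $\Q_{n+1}$ refines $\Q_n$. Let $Q_n(x)$ be the cell of $\Q_n$ containing $x$, and put
\[
\E'_n(x)=\{w\in\A^n:T_wQ_n(x)\subset I\},\qquad \M_n(x)=\#\E'_n(x).
\]
These depend only on $Q_n(x)$. Clearly $\M_0=1$ and $\M_n\le\N_n$.

\begin{lem}\label{lem:super}
With $H_k=\max(1,\N_k^J)$, we have
\[
\M_{n+k}(x)\ge\sum_{w\in\E'_n(x)}H_k(T_wx).
\]
In particular, $1\le\M_n\le\M_{n+1}$.
\end{lem}

\begin{proof}
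Let $w\in\E'_n(x)$. The intervals $T_j^{-1}I=[j/\be,(j+a)/\be]$, $j\in\A$, cover $I$, and consecutive ones overlap in length $2\delta$. Hence one of them contains $T_wQ_n(x)$, which has length at most $\delta$. So $w$ has an extension in $\E'_{n+1}(x)$ and, by induction, in $\E'_{n+k}(x)$.

Moreover, if $v\in\A^k$ and $T_{wv}x\in J$, then $T_{wv}Q_{n+k}(x)$ meets $J$ and has length at most $\delta$, so it lies in $I$. Thus $w$ has at least $\N_k^J(T_wx)$ extensions in $\E'_{n+k}(x)$.
\end{proof}

For a bounded measurable function $\varphi$ on $I$, let $\mathbb E_n\varphi(x)$ be its mean over $Q_n(x)$, and put
\[
A_n\varphi(x)=\frac1{\M_n(x)}\sum_{w\in\E'_n(x)}\varphi(T_wx).
\]
We need two facts.
\begin{itemize}
\item[(A)] Each value of $\mathbb E_nA_n\varphi$ is an average of means of $\varphi$ over subintervals of $I$ with lengths in $(\delta/2,\delta]$.
\item[(B)] Let $K\ge1$. If the functions $\xi_j$ are uniformly bounded and $\xi_j$ is constant on the cells of $\Q_{j+K}$, then $\frac1n\sum_{j=1}^n(\xi_j-\mathbb E_j\xi_j)\to0$ a.e.
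\end{itemize}
In (A) the subintervals are the $T_wQ_n(x)$ with $w\in\E'_n(x)$. For (B), note that $\xi_j-\mathbb E_j\xi_j$ has mean zero on each cell of $\Q_j$ and is constant on each cell of $\Q_{j+K}$. So these functions are orthogonal as $j$ runs through a residue class modulo $K$. Now apply to each class the strong law of large numbers: the averages of uniformly bounded uncorrelated random variables of mean zero tend to zero almost surely \cite[Theorem~5.1.2]{Ch}.

\subsection{Proof of Theorem~\ref{thm:all}}
Fix $z>e^{-\ga}$. As in Subsection~\ref{sub:exist}, $\sum_k\N_kz^k$ diverges a.e. By Lemma~\ref{lem:window} for $J\subset I$, the functions $\Gamma_K=\sum_{k=1}^KH_kz^k\ge z$ tend to infinity a.e.

Apply Lemma~\ref{lem:slide} to $b_n=\M_nz^n$, and put $\xi_n=b_n/V_n$. Lemma~\ref{lem:super} gives $V_n\ge b_nA_n\Gamma_K$. By convexity and (A),
\[
0\le\xi_n\le A_n(1/\Gamma_K)\le\frac1z,\qquad
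\mathbb E_n\xi_n\le\frac2\delta\int_I\frac{dy}{\Gamma_K(y)}.
\]
The function $\xi_n$ is constant on the cells of $\Q_{n+K}$, and $V_n\le C\N_nz^n$ with $C=\sum_{k=1}^K(mz)^k$. So Lemma~\ref{lem:slide} and (B) give
\[
\liminf_{n\to\infty}\frac{\log\N_n(x)}n\ge-\log z-\frac2\delta\int_I\frac{dy}{\Gamma_K(y)}
\quad\text{for a.e. }x\in I.
\]
Letting $K\to\infty$ and then $z\downarrow e^{-\ga}$ along a sequence proves (\ref{eq:main}).

It remains to show that $\ga>0$. The interval $S=[(1+\delta)/\be,(a-\delta)/\be]\subset I$ has positive length, and both $T_0$ and $T_1$ map it into $J$. Choose $K$ with $a\be^{1-K}<\delta/4$, and let $B=\{y\in I:H_K(y)\ge2\}$. Then $T_u^{-1}S\subset B$ for every $u\in\A^{K-1}$.

A subinterval of $I$ with length in $(\delta/2,\delta]$ and midpoint $y$ contains $T_u^{-1}I$ for any $u\in\E_{K-1}(y)$. So $B$ occupies at least the proportion $c=\be^{1-K}\L(S)/\delta$ of it. By Lemma~\ref{lem:super},
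\[
\eta_n:=\log\min\Bigl(2,\frac{\M_{n+K}}{\M_n}\Bigr)\ge\log(1+A_n\mathbf 1_B)\ge(\log2)\,A_n\mathbf 1_B,
\]
and (A) gives $\mathbb E_n\eta_n\ge c\log2$. Since $\sum_{j=1}^n\eta_j\le K\log\N_{n+K}$, we conclude from (B) that $K\ga\ge c\log2>0$. \qed

\subsection{Proof of Corollary~\ref{cor:dim}}
Put $W=[-a,2a]$ and $r_n=a\be^{-n}$. A digit sequence beginning with $w\in\A^n$ has its sum in $T_w^{-1}I$, an interval of length $r_n$. Therefore
\[
\N_n(x)\le m^n\mu([x-r_n,x+r_n])\le\N_n^W(x).
\]
For $0<z<e^{-\ga}$ the series $\sum_k\N_kz^k$ converges a.e., and by Lemma~\ref{lem:window} so does $\sum_k\N_k^Wz^k$. Hence $\limsup_n\frac1n\log\N_n^W\le\ga$ a.e. Together with Theorem~\ref{thm:all}, this shows that
\[
\frac1n\log\mu([x-r_n,x+r_n])\to\ga-\log m\quad\text{for a.e. }x\in I.
\]
Since $r_n/r_{n+1}=\be$, the corollary follows by monotonicity in $r$. \qed

\end{document}
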